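# A short proof of the Kaleta–Sztonyk theorem on sharp small-time heat kernel bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaleta and Sztonyk characterized the Lévy densities $g$, comparable to a radial nonincreasing profile, whose transition densities are comparable to $h(t)^{-d}$ near the origin and to $tg(x)$ elsewhere. We give a short, self-contained proof. We cap the Lévy density at the scale $h(t)$ instead of truncating it. The capped function $w$ is then the desired estimate itself, and both bounds follow from a compound Poisson series and the inequality $w*w\le Cw$. Symmetry is not needed. We also reprove the three companion theorems of their paper, one of them with a hypothesis removed.

## 1. Introduction

Let $\nu$ be an infinite Lévy measure on $\mathbb R^d\setminus\{0\}$ and let $b\in\mathbb R^d$. Let $P_t$ be the probability measure with characteristic function $e^{-t\Phi}$, where
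$$\Phi(\xi)=\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,\mathbf 1_{|y|<1}\big)\,\nu(dy)-i\xi\cdot b .$$
Put
$$\psi=\operatorname{Re}\Phi,\qquad \Psi(r)=\sup_{|\xi|\le r}\psi(\xi),\qquad h(t)=\frac1{\sup\{r:\Psi(r)=1/t\}} .$$
Then $h$ is nondecreasing, $h(0+)=0$ and $\Psi(1/h(t))=1/t$. Define
$$b_r=b-\int_{r<|y|<1}y\,\nu(dy)\quad(r\le1),\qquad b_r=b+\int_{1<|y|<r}y\,\nu(dy)\quad(r>1).$$
We write $p_t$ for the density of $P_t$, taken continuous whenever possible, and set
$$\tilde p_t(x)=p_t(x+tb_{h(t)}).$$
For symmetric $\nu$ this is $p_t(x+tb)$.

The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $\nu$ and on fixed parameters such as $t_0$ and $r_0$, but not on running variables such as $t$ and $x$. We write $A\asymp B$ if $A\lesssim B\lesssim A$. Finally, $g_r=g\mathbf 1_{\{|x|\ge r\}}$.

**Theorem 1.** *Let $\nu(dx)=g(x)\,dx$, where $g(x)\asymp f(|x|)$ for a nonincreasing $f:(0,\infty)\to(0,\infty)$. The following are equivalent.*

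**(I)** *There is $r_0>0$ such that*

- **(a)** $g_{r_0}*g_{r_0}(x)\lesssim g(x)$ *for* $|x|\ge 2r_0$;
- **(b)** $\Psi(1/|x|)\lesssim |x|^dg(x)$ *for* $0<|x|\le 2r_0$.

**(II)** *There are $t_0,\theta>0$ such that for $t\in(0,t_0]$ the density $p_t$ exists and*
$$\tilde p_t(x)\asymp h(t)^{-d}\ \text{ for }|x|\le\theta h(t),\qquad \tilde p_t(x)\asymp t\,g(x)\ \text{ for }|x|\ge\theta h(t).$$

*Moreover, (I) implies (II) for every $t_0>0$ and every $\theta>0$.*

### Previous results

For symmetric $g$, the equivalence is the main theorem of Kaleta and Sztonyk [KS17, Theorem 1]. Their proof treats small and large $x$ separately. For large $x$ it uses two linked inductions on the convolution powers of the truncated Lévy measure. It imports the small-jump estimate, the lower bounds and the local upper bound from [KS15], and a characterization of weak scaling from [BGR, Theorem 26].

I know of no other proof of the whole theorem. The later paper [KS19] reuses these lemmas. Baraniewicz and Kaleta [BK] estimate the convolution powers of one fixed integrable radial density by a direct induction. Grzywny and Szczypkowski [GS21] treat non-symmetric $g$. They obtain the sharp lower bound and an upper bound that is sharp for bounded $x$ under (b), but does not capture exponential tails. They also prove a sharp upper bound for large $x$ when $d=1$.

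### What is new

The usual proofs split off the compound Poisson part with Lévy density $tg\mathbf 1_{\{|x|>h(t)\}}$. This function has a hole around the origin, so it cannot dominate its own convolution powers. We fill the hole with a constant, and split off a function
$$w(x)\asymp t f(|x|\vee h(t)).$$
Then
$$\tilde p_t\asymp q+q*w+\tfrac1{2!}\,q*w*w+\cdots,$$
where $q$ is a probability density concentrated at the scale $h(t)$. We check that
$$q\lesssim w,\qquad w*w\lesssim w,\qquad q*w\gtrsim w .$$
Hence $\tilde p_t\asymp w$, which is all four inequalities of (II) at once. No gradient estimates, scaling theorems or earlier heat kernel bounds are used.

Sections 2–4 contain the complete proof of Theorem 1. Section 5, which that proof does not need, gives the other three theorems of [KS17]. Beyond elementary Fourier analysis and the Lévy–Khintchine formula, we quote one textbook fact [S, Theorem 25.17]:

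> If $Y$ is infinitely divisible and its Lévy measure has bounded support, then $\mathbb Ee^{z\cdot Y}$ is finite for all $z\in\mathbb R^d$ and is given by the Lévy–Khintchine formula with $z$ in place of $i\xi$.

Several of the ingredients reproved below are known. Splitting the jumps at a time-dependent scale is used in [BS] and [KS15]. The argument for (9), and the use of the semigroup property in Section 4, come from [KS17]. Convolution inequalities for heat kernel majorants are common in the parametrix method, for example in [CZ]. The way we split the integral in (11) is standard; compare [BK]. That an on-diagonal bound forces $h$ to be doubling is contained in [GS20].

## 2. Preliminaries

Let
$$H(r)=\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy).$$
The function $H$ is nonincreasing and $r^2H(r)$ is nondecreasing. We have the well-known comparison (see [G])
$$\Psi(1/r)\asymp H(r),\qquad\text{and hence}\qquad tH(h(t))\asymp1. \tag{1}$$
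Indeed, $1-\cos u\le 2(1\wedge u^2)$ gives the upper bound on $\Psi$. For the lower bound, average $1-\cos(\xi\cdot y)$ over $|\xi|\le 1/r$. The result is a continuous positive function of $s=|y|/r>0$, of order $s^2$ at $0$ and tending to $1$ at infinity. It is therefore $\gtrsim1\wedge s^2$.

Since $\psi\le 2/t$ on the ball $|\xi|\le1/h(t/2)$, we also have
$$h(t/2)^{-d-k}\lesssim\int e^{-2t\psi(\xi)}|\xi|^k\,d\xi,\qquad k=0,1. \tag{2}$$

Whenever $g(x)\asymp f(|x|)$, we multiply $f$ by a constant so that $f(|x|)\le g(x)$. Integrating only over $|y|\le r/2$, where $g(y)\ge f(r)$, gives
$$r^df(r)\lesssim H(r/2)-H(r)\le 3H(r),\qquad r^df(r)\lesssim\psi(\xi)\ \text{ for }|\xi|=1/r. \tag{3}$$

From now on $h$ stands for $h(t)$, and $\|\mu\|$ is the total mass of a measure $\mu$.

**Lemma.** *Suppose that for $t\in(0,t_0]$*
$$\int e^{-t\psi(\xi)/2}\,d\xi\lesssim h^{-d}. \tag{4}$$
*Let $\mu=\mu_t$ be measures such that $0\le\mu\le t\nu$, $\mu=t\nu$ on $\{|y|>h\}$, and $\|\mu\|\lesssim1$. Then $P_t$ has a continuous density, and*
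$$\tilde p_t=e^{-\|\mu\|}\sum_{n\ge0}\frac{q*\mu^{*n}}{n!}, \tag{5}$$
*where $q=q_t$ is a probability density such that, for each fixed $\Lambda>0$,*
$$q(x)\lesssim h^{-d}e^{-\Lambda|x|/h},\qquad x\in\mathbb R^d . \tag{6}$$

*Proof.* The measure $\sigma=t\nu-\mu$ is carried by $\{|y|\le h\}$, and $\int|y|^2\sigma(dy)\le th^2H(h)\lesssim h^2$. The characteristic exponent of the centred law is
$$t\Phi(\xi)+it\xi\cdot b_h=\int(1-e^{i\xi\cdot y})\,\mu(dy)+\eta(\xi),$$
where
$$\eta(\xi)=\int(1-e^{i\xi\cdot y}+i\xi\cdot y)\,\sigma(dy)-i\xi\cdot m,$$
$$m=-\int_{|y|\le h}y\,\mu(dy)+\mathbf 1_{h\ge1}\;t\int_{|y|\in\{1,h\}}y\,\nu(dy).$$
The last term vanishes if $\nu$ has a density. In every case $|m|\lesssim h$.

Let $Y$ have characteristic function $e^{-\eta/2}$. Since $\operatorname{Re}\eta\ge t\psi-2\|\mu\|$, Fourier inversion and (4) show that $Y$ has a continuous density $u\lesssim h^{-d}$. Put $q=u*u$. Then (5) follows by comparing characteristic functions. The series converges uniformly, so its sum is continuous.

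For fixed $A>0$ and $|z|\le A/h$, the inequality $e^s-1-s\le s^2e^{|s|}$ gives
$$\mathbb Ee^{z\cdot Y}=\exp\Big(\tfrac12z\cdot m+\tfrac12\int(e^{z\cdot y}-1-z\cdot y)\,\sigma(dy)\Big)\lesssim1 .$$
Take $|z|=2\Lambda\sqrt d/h$ in each of the $2d$ coordinate directions. Markov's inequality yields $\mathbb P(|Y|\ge|x|/2)\lesssim e^{-\Lambda|x|/h}$. In $q(x)=\int u(y)u(x-y)\,dy$, one of $|y|$ and $|x-y|$ is at least $|x|/2$. So
$$q(x)\le2\|u\|_\infty\,\mathbb P(|Y|\ge|x|/2),$$
which proves (6). ∎

## 3. Proof that (I) implies (II)

Fix any $t_0>0$ and let $t\le t_0$. Conditions (a) and (b) remain true when $r_0$ is increased. For (a) this is because $g_r$ decreases with $r$. For (b) it is because $f$ and $\Psi$ are positive and monotone. So we may assume $h(t_0)\le r_0$.

**Step 1. Consequences of (b).** By (b), (1) and (3),
$$H(r)\asymp r^df(r),\qquad 0<r\le2r_0 . \tag{7}$$
In particular
$$f(r/2)\lesssim f(r),\qquad 0<r\le 2r_0. \tag{8}$$
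Inserting (7) in (3) gives $H(r/2)\ge2^\alpha H(r)$ for some $\alpha>0$ and all $r\le2r_0$. It also gives $\psi(\xi)\gtrsim H(1/|\xi|)$ for $|\xi|\ge1/h$. For such $\xi$, therefore,
$$t\psi(\xi)\gtrsim \frac{H(1/|\xi|)}{H(h)}\gtrsim(h|\xi|)^\alpha .$$
This proves (4).

**Step 2. A consequence of (a).** We claim that
$$f(s)\lesssim f(s+r_0),\qquad s\ge r_0 . \tag{9}$$
This is trivial for $s\le3r_0$. Otherwise take a unit vector $\omega$ and put $x=(s+r_0)\omega$. Every $y\in B(2r_0\omega,r_0)$ satisfies $r_0<|y|<3r_0$ and $r_0<|x-y|<s$. Hence
$$f(s+r_0)\gtrsim g_{r_0}*g_{r_0}(x)\gtrsim r_0^d\,f(3r_0)f(s).$$

**Step 3. The capped density.** Define
$$w(x)=\begin{cases}t\,f(h),&|x|\le h,\\ t\,g(x),&|x|>h.\end{cases}$$
Then $w\le tg$ and $w(x)\asymp tf(|x|\vee h)$. By (3) and (1), $\|w\|_1\lesssim tH(h)\lesssim1$. By (7), $w(0)\asymp h^{-d}$.

There is $K>1$, independent of $t$, such that $f(s)\le Kf(s+h)$ for all $s\ge h$: use (8) if $s\le r_0$, and (9) otherwise. Iterating, with $\lambda=\log K$, we get
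$$w(x)\lesssim e^{\lambda|x-y|/h}\,w(y),\qquad x,y\in\mathbb R^d. \tag{10}$$

Next we show that
$$w*w\lesssim w\quad\text{on }\mathbb R^d . \tag{11}$$
One of $|y|$ and $|x-y|$ is at least $|x|/2$, so for all $x$
$$w*w(x)\lesssim\|w\|_1\;tf\big(\tfrac{|x|}2\vee h\big). \tag{12}$$
By (8), this proves (11) for $|x|\le2r_0$. For $|x|>2r_0$, (a) and (9) give
$$w*w(x)\le2\int_{|y|\le r_0}w(y)w(x-y)\,dy+t^2g_{r_0}*g_{r_0}(x)\lesssim tf(|x|-r_0)+t^2f(|x|)\lesssim w(x).$$

**Step 4. Conclusion.** Apply the Lemma with $\mu(dx)=w(x)\,dx$. By (6) and (10),
$$q(x)\lesssim w(0)e^{-\lambda|x|/h}\lesssim w(x).$$
So (11) gives $q*w^{*n}\le C^{n+1}w$ for all $n\ge0$. Summing (5) yields $\tilde p_t\lesssim w$.

By (6) there is $M$, independent of $t$, with $\int_{|y|\le Mh}q(y)\,dy\ge\frac12$. Keeping only the term $n=1$ in (5), we get
$$\tilde p_t(x)\gtrsim q*w(x)\ge\tfrac12\inf_{|y-x|\le Mh}w(y). \tag{13}$$
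By (10), the right side is $\gtrsim w(x)$. Thus
$$\tilde p_t(x)\asymp w(x),\qquad x\in\mathbb R^d,\ 0<t\le t_0 .$$
Fix any $\theta>0$. By (10), $w(x)\asymp w(0)\asymp h^{-d}$ for $|x|\le\theta h$. By the definition of $w$ and (8), $w(x)\asymp tg(x)$ for $|x|\ge\theta h$. This is (II). ∎

## 4. Proof that (II) implies (I)

Put $r_0=\theta h(t_0)$.

**Proof of (b).** At $|x|=\theta h(t)$ both estimates in (II) apply, so
$$h(t)^{-d}\asymp tf(\theta h(t)),\qquad t\le t_0. \tag{14}$$
Since $f$ is nonincreasing, (II) now gives $\|p_t\|_\infty\lesssim h(t)^{-d}$. By (2) and Plancherel's theorem,
$$h(t/2)^{-d}\lesssim\int e^{-2t\psi}\,d\xi=(2\pi)^d\|p_t\|_2^2\le(2\pi)^d\|p_t\|_\infty\lesssim h(t)^{-d}.$$
Thus $h(t/2)\asymp h(t)$.

Given $0<r\le r_0$, choose $t=2^{-k}t_0$ with $\theta h(t/2)<r\le\theta h(t)$. Then $r\asymp h(t)$, and by (1) and (14),
$$\Psi(1/r)\asymp H(r)\asymp 1/t\asymp h(t)^df(\theta h(t))\lesssim r^df(r).$$
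Positivity and monotonicity extend this to $r\le2r_0$.

**Proof of (a).** By (II), $g_{r_0}\lesssim\tilde p_{t_0/2}$. The densities are bounded, so $p_{t_0}=p_{t_0/2}*p_{t_0/2}$ is continuous and this identity holds everywhere. Hence
$$g_{r_0}*g_{r_0}(x)\lesssim\tilde p_{t_0}(x+v),\qquad v=t_0\big(b_{h(t_0/2)}-b_{h(t_0)}\big).$$
In the symmetric case $v=0$. In general, if $|x|\ge r_0$ and $x\cdot v\ge0$, then $|x+v|\ge|x|$, so the right side is $\lesssim f(|x|)$. The left side is comparable to a radial function, so the restriction $x\cdot v\ge0$ can be dropped. This proves (a) and completes the proof of Theorem 1. ∎

## 5. The companion theorems

We keep the numbering of [KS17]. The following conditions are taken from there.

**(E)** For some $t_p>0$ and all $t\in(0,t_p]$, $\ \int e^{-t\psi(\xi)}|\xi|\,d\xi\lesssim h(t)^{-d-1}$.

**(D)** For some $\gamma\in[0,d]$, some nonincreasing $f:(0,\infty)\to(0,\infty)$, and all Borel sets $A$ with $\operatorname{dist}(A,0)>0$,
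$$\nu(A)\lesssim f(\operatorname{dist}(A,0))(\operatorname{diam}A)^\gamma .$$

**(C)** For some $r_0>0$, all $|x|\ge2r_0$ and all $r\in(0,r_0]$,
$$\int_{|x-y|>r_0,\ |y|>r}f(|x-y|)\,\nu(dy)\lesssim\Psi(1/r)f(|x|).$$

In [KS17], condition (C) also requires $f(r)\lesssim\Psi(1/r)r^{-\gamma}$ for $r\le r_0$. We do not need this.

**Theorem 2.** *Let $g$ be as in Theorem 1 and symmetric. Then (b) holds for some $r_0$ if and only if (II), restricted to $|x|\le R$, holds for some $t_0,\theta>0$ and $R\ge\theta h(t_0)$.*

**Theorem 3.** *Let $g$ be as in Theorem 1 and symmetric, and assume (E). Then (a) holds for some $r_0$ if and only if there are $t_0\in(0,t_p]$ and $R>0$ such that*
$$\tilde p_t(x)\asymp tg(x),\qquad |x|\ge R,\ 0<t\le t_0 .$$
*In that case (a) holds for every $r_0>0$, and one may take $t_0=t_p\wedge1/\Psi(1/r_0)$ and any $R>0$.*

**Theorem 4.** *Let $\nu$ be any infinite Lévy measure satisfying (E), (D) and (C), and let $t_0=t_p\wedge1/\Psi(1/r_0)$. Then for every fixed $R>0$,*
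$$\tilde p_t(x)\lesssim t\,h(t)^{\gamma-d}f(|x|),\qquad|x|\ge R,\ 0<t\le t_0 .$$

### Proof of Theorem 2

Assume (b), and choose $r_0$ and $w$ as in Section 3. Step 1, the bounds on $\|w\|_1$ and $w(0)$, and inequalities (12) and (13) did not use (a). Put
$$W(x)=w(x)+t\asymp tf\big((|x|\vee h)\wedge r_0\big).$$
The profile $s\mapsto f(s\wedge r_0)$ satisfies (8) and (9). Hence $W$ satisfies (10), and so $q\lesssim W$. By (12) and (8),
$$W*w=w*w+t\|w\|_1\lesssim W.$$
Summing (5) gives $\tilde p_t\lesssim W$. On every fixed ball $W\asymp w$, so (13) and (10) for $W$ give $\tilde p_t\gtrsim W$ there. Thus $\tilde p_t\asymp w$ on every fixed ball, as required.

Conversely, the proof of (b) in Section 4 used only (14) and $\|p_t\|_\infty\lesssim h^{-d}$. The local estimates still give (14). By symmetry, the Fourier transform of $\tilde p_t$ is $e^{-t\psi}\ge0$. Integrate $\tilde p_t$ against centred Gaussian densities with variance tending to $0$. Monotone convergence on the Fourier side gives
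$$(2\pi)^{-d}\int e^{-t\psi}\,d\xi\le\sup_{|x|\le\theta h}\tilde p_t(x)\lesssim h^{-d}.$$
Fourier inversion then gives $\|p_t\|_\infty\lesssim h^{-d}$. ∎

### Proof of Theorem 4

We make a second cut at a fixed small level $\varepsilon$, in the spirit of Meyer's decomposition as used in [BGK]. A fixed cut is also used in the one-dimensional argument of [GS21]. Write $e^{*\mu}=\sum_{n\ge0}\mu^{*n}/n!$, and let $\nu_r$ be the restriction of $\nu$ to $\{|y|>r\}$. Note that $h\le r_0$ for $t\le t_0$.

*The scale.* By (E) and (2) with $k=1$, $h(t/2)\asymp h(t)$. Also $h^2\asymp th^2H(h)\le tr_0^2H(r_0)$. So, for some $\kappa>0$,
$$t^\kappa\lesssim h\lesssim t^{1/2}. \tag{15}$$
Condition (4) holds because
$$\int e^{-t\psi/2}\,d\xi\lesssim h^{-d}+h\int e^{-t\psi/2}|\xi|\,d\xi\lesssim h^{-d}.$$
Apply the Lemma with $\mu=t\nu_h$. Let $\varepsilon=R/(2+2\kappa\gamma)$, and let $\rho$ be the restriction of $\mu$ to $\{|y|\le\varepsilon\}$. Since $0\le\mu-\rho\le t\nu_\varepsilon$, telescoping gives $\mu^{*n}\le\rho^{*n}+nt\,\nu_\varepsilon*\mu^{*(n-1)}$. Therefore
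$$\tilde p_t\le q*e^{*\rho}+t\,q*\nu_\varepsilon*e^{*\mu}. \tag{16}$$
We bound both terms by a constant times $th^{\gamma-d}F$, where $F(x)=f(|x|\vee r_0)\le f(|x|)$.

*The profile.* Since $\nu$ is infinite, its support contains a point $z$ with $0<|z|<r_0/2$. Put $\delta=|z|/2$. Let $s\ge2r_0$ and $x=sz/|z|$. Every $y\in B(z,\delta)$ satisfies $|y|>\delta$ and $r_0<|x-y|<s-\delta$. So (C) with $r=\delta$ gives $f(s-\delta)\lesssim f(s)$, as in [KS17]. Iterating, we find $\lambda>0$ with
$$F(x)\lesssim e^{\lambda|x-y|}F(y),\qquad x,y\in\mathbb R^d. \tag{17}$$

For $|x|\ge2r_0$, condition (C) with $r=h$, then (D) and (17), give
$$F*\mu(x)\lesssim f(|x|)+tf(r_0)\,\nu\big(\overline{B(x,r_0)}\big)\lesssim F(x).$$
For $|x|<2r_0$ we have $F*\mu(x)\le f(r_0)\|\mu\|\lesssim F(x)$. Hence $F*e^{*\mu}\lesssim F$.

*The second term of (16).* By (D) and (17), a cube of side $h$ centred at $y$ has $\nu_\varepsilon$-measure $\lesssim h^\gamma F(y)$. Tile $\mathbb R^d$ by such cubes centred at $x+hk$, $k\in\mathbb Z^d$. Using (6) with $\Lambda=\lambda r_0+1$, and then (17), we get
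$$q*\nu_\varepsilon(x)\lesssim h^{\gamma-d}\sum_ke^{-\Lambda|k|}F(x+hk)\lesssim h^{\gamma-d}F(x).$$
So the second term is $\lesssim th^{\gamma-d}F*e^{*\mu}\lesssim th^{\gamma-d}F$.

*The first term of (16).* Put $\beta=\lambda+(2\varepsilon)^{-1}\log(t_0/t)$. Then $t\beta^2e^{\beta\varepsilon}\lesssim1$. Since $e^s\le e+s^2e^s$ for $s\ge0$,
$$\int e^{\beta|y|}\rho(dy)\le e\|\mu\|+t\beta^2e^{\beta\varepsilon}\int_{|y|\le\varepsilon}|y|^2\,\nu(dy)\lesssim1 .$$
By (15), $\beta h\lesssim1$, so (6) gives $q(x)\lesssim h^{-d}e^{-\beta|x|}$. Consequently, for $|x|\ge R$,
$$q*e^{*\rho}(x)\lesssim h^{-d}e^{-\beta|x|}\exp\Big(\int e^{\beta|y|}\rho(dy)\Big)\lesssim h^{-d}\,(t/t_0)^{1+\kappa\gamma}\,e^{-\lambda|x|}.$$
By (15) and (17), this is $\lesssim th^{\gamma-d}F(x)$. ∎

### Proof of Theorem 3

Assume (a). Then (9) holds, and (D) holds with $\gamma=d$. The integral in (C) is at most
$$g_{r_0}*g_{r_0}(x)+f(|x|-r_0)H(r)\lesssim\Psi(1/r)f(|x|).$$
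So Theorem 4 gives the upper bound.

We saw above that (E) implies (4). The bound $\|w\|_1\lesssim1$ needs only (1) and (3). Hence the Lemma applies to $w$, and (13) holds. Together with (9), it gives
$$\tilde p_t(x)\gtrsim tf\big(|x|+(M+1)r_0\big)\gtrsim tf(|x|),\qquad |x|\ge R.$$

Conversely, the two-sided estimate gives $g_R*g_R\lesssim\tilde p_{t_0/2}*\tilde p_{t_0/2}=\tilde p_{t_0}\lesssim g$ on $\{|x|\ge R\}$. This yields (a) with $r_0=R$.

It remains to pass from one radius $r_0$ in (a) to a smaller radius $r$. The function $g_r*g_r$ is bounded, which settles the range $2r\le|x|\le2r_0$. For $|x|>2r_0$, (9) gives
$$g_r*g_r(x)\le g_{r_0}*g_{r_0}(x)+C\|g_r\|_1f(|x|-r_0)\lesssim g(x).\qquad∎$$

## References

- **[BGK]** M. T. Barlow, A. Grigor'yan, T. Kumagai, *Heat kernel upper bounds for jump processes and the first exit time*, J. Reine Angew. Math. 626 (2009).
- **[BGR]** K. Bogdan, T. Grzywny, M. Ryznar, *Density and tails of unimodal convolution semigroups*, J. Funct. Anal. 266 (2014).
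- **[BK]** M. Baraniewicz, K. Kaleta, *Exponential densities and compound Poisson measures*, arXiv:2206.02258.
- **[BS]** K. Bogdan, P. Sztonyk, *Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian*, Studia Math. 181 (2007).
- **[CZ]** Z.-Q. Chen, X. Zhang, *Heat kernels and analyticity of non-symmetric jump diffusion semigroups*, Probab. Theory Related Fields 165 (2016); arXiv:1306.5015.
- **[G]** T. Grzywny, *On Harnack inequality and Hölder regularity for isotropic unimodal Lévy processes*, Potential Anal. 41 (2014).
- **[GS20]** T. Grzywny, K. Szczypkowski, *Lévy processes: concentration function and heat kernel bounds*, Bernoulli 26 (2020), 3191–3223; arXiv:1907.00778.
- **[GS21]** T. Grzywny, K. Szczypkowski, *Estimates of heat kernels of non-symmetric Lévy processes*, Forum Math. 33 (2021); arXiv:1710.07793.
- **[KS15]** K. Kaleta, P. Sztonyk, *Estimates of transition densities and their derivatives for jump Lévy processes*, J. Math. Anal. Appl. 431 (2015); arXiv:1307.1302.
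- **[KS17]** K. Kaleta, P. Sztonyk, *Small-time sharp bounds for kernels of convolution semigroups*, J. Anal. Math. 132 (2017); arXiv:1403.0912.
- **[KS19]** K. Kaleta, P. Sztonyk, *Spatial asymptotics at infinity for heat kernels of integro-differential operators*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1705.10992.
- **[S]** K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
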